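\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\OO{\mathcal O}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\F{\mathcal F}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bs}{Bs}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem*{introproposition}{Proposition}
\newtheorem{lemma}{Lemma}[subsection]
\numberwithin{equation}{section}

\begin{document}

\title{Base loci on abelian varieties at the exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample line bundle with $h^0(L)\ge 3$ on a simple complex abelian variety. We prove that the log canonical threshold of its base ideal is strictly greater than $2$ outside a finite set, and that $2$ cannot be replaced by a larger constant, however large the codimension of the base locus is. The non-strict inequality holds at every point of every abelian variety, provided that $|L|$ has no fixed divisor. Both statements extend to the ideals which are invariant under the group $K(L)$.
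\end{abstract}

\maketitle

Theta divisors of complex principally polarized abelian varieties are log canonical, by a theorem of Koll\'ar \cite[Theorem 17.13]{kol}. Pareschi \cite{par} found a counterpart for the base ideal $\fb_L$ of a complete linear system $|L|$ on an abelian variety: $\lct(\fb_L)\ge 1$, with equality exactly when $|L|$ has a fixed divisor. He also raised the problem of understanding the threshold when there is no fixed divisor. Later Meng--Popa \cite{mp} and Huang--Jiang \cite{hj} proved Debarre's conjecture \cite[Conjecture 2]{deb2} that the components of codimension two of the base scheme are generically reduced. Equivalently, the threshold equals $2$ at their generic points. In codimension three reducedness can fail \cite[Example 6.1]{hj}.

The purpose of this note is to study where the value $2$ is attained, after showing that it is a lower bound everywhere. We work over $\mathbb C$, with ample line bundles (for base ideals this is no restriction, see \cite[\S2.2]{par}). Let $L$ be ample on the abelian variety $A$, and let $K(L)$ be the finite group of the points $x\in A$ such that $t_x^*L\cong L$. We say that a nonzero ideal sheaf $\fa\subset\OO_A$ has \emph{level $m$}, for an integer $m\ge1$, if it is $K(L)$-invariant and $\fa\otimes L^m$ is globally generated. These are the base ideals of the $K(L)$-invariant linear subsystems of $|L^m|$. In particular $\fb_L$ has level $1$. We write $\lct_x$ for the threshold at a point $x$.

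\begin{introtheorem}
Assume that $|L|$ has no fixed divisor, and let $\fa$ be an ideal of level $m$.
\begin{enumerate}
\item $\lct(\fa)\ge 2/m$. The inequality is strict if the sections of $\fa\otimes L^m$ define a generically finite rational map.
\item If $A$ is simple and $h^0(L)\ge 3$, then
\[
\lct_x(\fa)>2/m\qquad\text{for all but finitely many }x\in A,
\]
unless $\fa=\OO_A(-\frac m2E)$ for a reduced divisor $E$ numerically equivalent to $2L$.
\end{enumerate}
\end{introtheorem}

If $A$ is simple and $h^0(L)\ge2$, then $|L|$ has no fixed divisor \cite[Theorem 4.3.1]{bl}. For base ideals this leads to the following picture.

\begin{introcorollary}
Let $L$ be an ample line bundle on a simple abelian variety $A$ of dimension $g\ge2$, with $d=h^0(L)\ge 2$. Then $\lct(\fb_L)\ge2$, and the set $S=\{x\in A\mid \lct_x(\fb_L)=2\}$ has the following properties.
\begin{enumerate}
\item If $d=2$, then $S$ is the whole base locus, which has codimension two.
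\item If $d\ge3$, then $S$ is finite and contains no isolated base point. All components of the base locus have codimension $\ge3$. At the generic point of a component of codimension three, $\fb_L=(z_1,z_2,z_3^k)$ for some $k\ge1$ and some regular system of parameters.
\end{enumerate}
The same holds, with $d=|H|$, for the ideal $\fa_{\Theta,H}=\sum_{h\in H}t_h^{-1}\OO_B(-\Theta)$, where $H\neq0$ is a finite subgroup of a simple principally polarized abelian variety $(B,\Theta)$ of dimension $\ge2$.
\end{introcorollary}

One might expect the threshold to grow with the codimension of the base locus. It does not, even if finite sets are disregarded.

\begin{introproposition}
For every integer $c\ge3$ and every $\epsilon>0$ there is an ample line bundle $L$ on a simple abelian variety such that $h^0(L)=2^{c-1}$, the base locus has codimension $\ge c$, and $\lct_x(\fb_L)<2+\epsilon$ at all points of a curve.
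\end{introproposition}

The statement one would like to have is that, on any abelian variety and in the absence of fixed divisors, $\lct(\fb_L)=2$ only if the base locus has a component of codimension two. We do not prove this in full. For simple abelian varieties the only missing point is whether the finite set $S$ in (2) is always empty. By the above results it is empty when $g\le3$, and when $|L|$ defines a generically finite map. For non-simple abelian varieties we obtain only part (1) of the Theorem.

The method builds on \cite{mp} and \cite{hj}. There the evenness of the theta functions of second order is combined with the Fourier--Mukai transform to study ideals $\I$ such that no twist of $\I(2\Theta)$ by $\Pic^0$ has higher cohomology. (The use of $|2\Theta|$ for this kind of question goes back to Musta\c t\u a--Popa \cite[\S29]{mup}.) Part (1) of the Theorem stays within that setting. At the critical exponent such vanishing is no longer available. What is new here is the treatment of ideals for which it fails at finitely many twists, in Lemmas \ref{lem:split} and \ref{lem:finite}.

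\section{Background material on Fourier--Mukai transforms and multiplier ideals}

\subsection{Notation}\label{subs:not}
Sheaves are coherent and complexes are bounded. Tensor products, duals and fibres of complexes are derived, and $\HH^i(C)$ is the $i$-th cohomology sheaf of a complex $C$. For a sheaf $\F$ on an abelian variety $A$ we set
\[
V^{>0}(\F)=\{\alpha\in\Pic^0A\mid H^i(\F\otimes\alpha)\ne0\text{ for some }i>0\}.
\]
We will use the following forms of base change, for a complex $C$ on a smooth variety. If the fibre of $C$ at $a$ has no cohomology in degree $i$, then $\HH^i(C)=0$ near $a$. If all the $\HH^i(C)$ are locally free, their fibres are the cohomology groups of the fibres of $C$. If all fibres of $C$ lie in degrees $\ge n$, then $C^\vee$ lies in degrees $\le -n$, and $\HH^{-n}(C^\vee)\otimes k(a)$ is dual to the $n$-th cohomology of the fibre of $C$ at $a$.

If $X,Y$ are irreducible subvarieties of a simple abelian variety of dimension $g$, then by \cite[Corollaire 2.7]{deb1}
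\begin{equation}\label{eq:sum}
\dim(X+Y)=\min\{g,\ \dim X+\dim Y\}.
\end{equation}

\subsection{The Fourier--Mukai transform}\label{subs:fm}
Let $(B,\Theta)$ be a principally polarized abelian variety of dimension $g$, with $\Theta$ symmetric. Set $M=\OO_B(\Theta)$ and $M_a=t_a^*M$, with nonzero sections $\theta$ and $\theta_a=t_a^*\theta$. Let $\sigma:B\times B\to B$ be the addition. We identify $B$ with its dual, so that the Fourier--Mukai transform is
\[
\Phi(C)=Rp_{2*}\bigl(p_1^*(C\otimes M^{-1})\otimes\sigma^*M\bigr)\otimes M^{-1}.
\]
We have $\Phi(M)\cong M^{-1}$. By \cite[Theorem 2.2 and (3.7)]{muk} there are functorial isomorphisms
\[
\Phi\circ\Phi\cong(-1)^*[-g],\qquad \Phi(C*C')\cong\Phi(C)\otimes\Phi(C'),
\]
where $C*C'=R\sigma_*(C\boxtimes C')$.

The transform of a sheaf of finite length is a \emph{homogeneous bundle}, that is, an iterated extension of elements of $\Pic^0B$. So if $C$ has finite support, then $\HH^i(\Phi(C))=\Phi(\HH^i(C))$ is a homogeneous bundle for all $i$. Applying this to $C=\Phi(\F)$ we get:

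\smallskip\noindent
(H) \emph{If a sheaf $\F$ satisfies $H^*(\F\otimes\gamma)=0$ for all but finitely many $\gamma\in\Pic^0B$, then it is a homogeneous bundle.}

\subsection{Vanishing for multiplier ideals}\label{subs:van}
We refer to \cite[Chapter 9]{laz} for multiplier ideals. Let $\fa$ have level $m$. The ideals $\J(\fa^c)$ are $K(L)$-invariant, and the zero locus of $\J(\fa^c)$ is $\{x\mid\lct_x(\fa)\le c\}$. If $\lct(\fa)\ge c$, then $\J(\fa^c)$ is radical.

\smallskip\noindent
(a) If $c<2/m$, then $V^{>0}(\J(\fa^c)\otimes L^2)$ is empty, by Nadel vanishing.

\smallskip\noindent
(b) The same holds for $c=2/m$ if the sections of $\fa\otimes L^m$ define a generically finite map. Indeed, let $\mu$ be a log resolution with $\mu^{-1}\fa=\OO(-\Gamma)$. Then $2\mu^*L-\frac2m\Gamma$ is nef and big, so Kawamata--Viehweg vanishing and local vanishing apply.

\smallskip\noindent
(c) If $A$ is simple, then $V^{>0}(\J(\fa^{2/m})\otimes L^2)$ is finite. Indeed $\J(\fa^{2/m})=\J(\frac1{2m}D)$, where $D\in|(L^2)^{2m}|$ is the sum of the divisors of four general sections of $\fa\otimes L^m$ \cite[Proposition 9.2.26]{laz}. By the covering construction of Esnault--Viehweg, $\J(\frac1{2m}D)\otimes L^2$ is a direct summand of the pushforward of the canonical bundle of a smooth projective variety. By the theorems of Green--Lazarsfeld, its locus $V^{>0}$ is then a finite union of translates of proper abelian subvarieties. See \cite[\S\S4--5]{dh} for both facts.

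\subsection{Passing to a principal polarization}\label{subs:desc}
Let $K_1\subset K(L)$ be a maximal isotropic subgroup, and let $\pi:A\to B=A/K_1$ be the quotient. After translating $L$ and $\fa$, we have $L\cong\pi^*M$ with $(B,M)$ as in \S\ref{subs:fm}. Let $H=K(L)/K_1\subset B$. The kernel of $\pi^*$ on $\Pic^0B$ consists of the bundles $M_h\otimes M^{-1}$ with $h\in H$. Hence the sections $\pi^*\theta_h$ form a basis of $H^0(L)$, and
\begin{equation}\label{eq:base}
\fb_L=\pi^{-1}\fa_{\Theta,H},\qquad h^0(L)=|H|.
\end{equation}
Conversely, for every finite subgroup $H$ of a principally polarized $B$ there is an isogeny $\pi:A\to B$ such that $L=\pi^*M$ satisfies \eqref{eq:base}, see \cite[\S2.3]{par}.

A $K(L)$-invariant ideal $\J$ on $A$ is the pullback of an $H$-invariant ideal $\J_B$ on $B$. Since $\OO_B$ is a direct summand of $\pi_*\OO_A$, we have
\begin{equation}\label{eq:loci}
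\pi^*V^{>0}(\J_B\otimes M^2)\subset V^{>0}(\J\otimes L^2).
\end{equation}

\section{Proofs}

\subsection{A splitting lemma}\label{subs:split}
Let $(B,\Theta)$ be as in \S\ref{subs:fm}, and let $\emptyset\ne Z\subsetneq B$ be a closed subscheme with ideal $\I$. For $w\in B$ let $\iota_w(x)=w-x$ and $N_w=M\otimes\iota_w^*M$. Thus $N_w$ is the restriction of $M\boxtimes M$ to $\sigma^{-1}(w)\cong B$, and $w\mapsto N_w\otimes M^{-2}$ is a bijection from $B$ to $\Pic^0B$. Consider the closed sets
\begin{align*}
\Sigma&=\{w\in B\mid H^i(\I\otimes N_w)\ne0\text{ for some }i>0\},\\
V&=\{a\in B\mid H^0(\I\otimes M_a)\ne0\}.
\end{align*}
The first is a copy of $V^{>0}(\I\otimes M^2)$. The second is the theta-dual of $Z$, in the terminology of Pareschi--Popa, and satisfies $Z+V\subset\Theta$. Finally set
\[
\F=\I\otimes M,\qquad K=\F*M,\qquad G=\Phi(\F)\otimes M,\qquad T=\Phi(\tau_{>0}K)\otimes M^2.
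\]
The fibre of $K$ at $w$ is $R\Gamma(\I\otimes N_w)$, so $\tau_{>0}K$ is supported on $\Sigma$. The fibre of $G$ at $a$ is $R\Gamma(\I\otimes M_a)$. Moreover $G\cong\Phi(K)\otimes M^2$.

Part (a) of the next lemma is classical. The factorization in the proof of (b) is the one used in \cite{mp} and \cite[Lemma 3.1]{hj} when $\Sigma$ is empty.

\begin{lemma}\label{lem:split}
\emph{(a)} The quotient of two nonzero sections of $N_w$ is invariant under $\iota_w$.

\emph{(b)} Let $U\subset B$ be a union of $n$ affine open sets. Assume that $H^i(\I\otimes M_a)=0$ for all $i<n$ and all $a\in U$. Then $G|_U$ is a direct summand of $T|_U$ in the derived category of $U$.
\end{lemma}

\begin{proof}
The vector bundle $M*M=\sigma_*(M\boxtimes M)$ is simple, since its transform is a line bundle. The exchange of the two factors acts on it and fixes the section $\theta\boxtimes\theta$. Hence it acts as the identity. The fibre of $M*M$ at $w$ is $H^0(N_w)$, so this proves (a).

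It also follows that a local section of $\sigma_*(\F\boxtimes M)$ is a section of
\[
(\F\boxtimes M)\cap(M\boxtimes\F)=\F\boxtimes\F .
\]
Therefore the natural map $\tau_{\le0}K\to K$ factors through $\F*\F\to\F*M$. We apply $\Phi(\,\cdot\,)\otimes M^2$ to the truncation triangle of $K$, and get a distinguished triangle
\[
G'\longrightarrow G\longrightarrow T\longrightarrow G'[1].
\]
Its first arrow factors through $\mathrm{id}\otimes u:G\otimes G\to G$, where $u:G\to\Phi(M)\otimes M\cong\OO_B$ is induced by the inclusion $\F\subset M$.

Under the hypotheses of (b), $G^\vee|_U$ lies in degrees $\le-n$, and sheaves on $U$ have no cohomology in degrees $\ge n$. So $\Hom(G|_U,\OO_U)=H^0(U,G^\vee)=0$, and $u|_U=0$. Thus the first arrow of the triangle vanishes on $U$, and the triangle splits there.
\end{proof}

\subsection{The dimension of $Z+V$}
We keep the notation of \S\ref{subs:split}. For indecomposable $(B,\Theta)$ the next lemma is contained in \cite{mp} and \cite{hj}. We need it in general, and we give a different argument for its last step.

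\begin{lemma}\label{lem:empty}
If $\Sigma$ is empty, then $Z+V$ contains a divisor.
\end{lemma}

\begin{proof}
Here $T=0$. By Lemma \ref{lem:split}(b) with $n=1$, the complex $G$ vanishes on $B\smallsetminus V$. By the ideal sequence of $Z$ this means that
\begin{equation}\label{eq:triv}
Rp_{2*}\bigl(\sigma^*M|_{Z\times B}\bigr)\cong\OO\quad\text{on }B\smallsetminus V.
\end{equation}
Suppose that $Z+V$ contains no divisor, and let $\Omega$ be its complement. Fix $e\ne0$ in $B$ and let $\gamma=M_e\otimes M^{-1}$. Define $\delta,\delta':Z\times Z\times B\to B$ by
\[
\delta(x,y,b)=x+(b-y),\qquad \delta'(x,y,b)=y+(e-b-x).
\]
We have $M\cong M_{-e}\otimes\gamma$ and $\delta'=e-\delta$. Since $M$ is symmetric, it follows that
\[
\delta^*M\otimes p_2^*\gamma\ \cong\ \delta'^*M\otimes p_1^*\gamma\otimes p_3^*\gamma .
\]
We compute $R^jp_{3*}$ of both sides, using \eqref{eq:triv} and base change. On the left we first push forward along $x$, and find $H^j(Z,\gamma)\otimes\OO$ over $\Omega$. On the right we first push forward along $y$, and find $H^j(Z,\gamma)\otimes\gamma$ over $e-\Omega$.

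These two vector bundles are isomorphic outside a closed set of codimension $\ge2$, hence on $B$. As $\gamma$ has no sections, $H^j(Z,\gamma)=0$. This holds for all $j$ and all nontrivial $\gamma$. By (H) the sheaf $\OO_Z$ is a vector bundle on $B$, which is absurd.
\end{proof}

The following is the main step of the paper.

\begin{lemma}\label{lem:finite}
Assume that $B$ is simple, that $Z$ is reduced and has no isolated points, and that $\Sigma$ is finite. Let $n=\dim Z$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $Z$ is a divisor numerically equivalent to $2\Theta$;
\item[(ii)] $V\ne\emptyset$ and $\dim(Z+V)=g-1$;
\item[(iii)] $V\ne\emptyset$, $\dim(Z+V)=g-2$, and $H^n(Z,N_w)\ne0$ for some $w\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the numbers $h^i(\I\otimes M_a)$ are constant for $a\notin V$.}
Since $\Sigma$ is finite, the sheaves $\HH^i(T)\otimes M^{-2}=\Phi(\HH^i(\tau_{>0}K))$ are homogeneous bundles. By Lemma \ref{lem:split}(b), $G$ is a direct summand of $T$ on every affine open subset of $B\smallsetminus V$. So all the sheaves $\HH^i(G)$ are locally free on $B\smallsetminus V$, and the claim follows by base change.

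\smallskip
\emph{Step 2: $H^1(\I\otimes M_a)=0$ for $a\notin V$.}
By Step 1 we may take $a$ general, so that $\theta_a$ vanishes on no component of $Z$. We have to show that every $s\in H^0(Z,M_a)$ is a multiple of $\theta_a|_Z$.

Let $Z_1,Z_2$ be components of $Z$, possibly equal, and let $(x,y)$ be a general point of $Z_1\times Z_2$. Since $Z_1+Z_2$ has positive dimension, $w=x+y$ is not in $\Sigma$. Note that $M_a\otimes\iota_w^*M_a\cong N_w$. Hence the section $s\cdot\iota_w^*\theta_a$ of $N_w|_Z$ extends to a section $t\in H^0(B,N_w)$. The rational function
\[
\frac{t}{\theta_a\cdot\iota_w^*\theta_a}
\]
is regular at $x$ and at $y=\iota_w(x)$, and at both points it takes the same value as $s/\theta_a$. By Lemma \ref{lem:split}(a) it is $\iota_w$-invariant. Therefore $(s/\theta_a)(x)=(s/\theta_a)(y)$. As $Z$ is reduced, $s/\theta_a$ is constant.

\smallskip
From now on we assume that (ii) fails. Then, by \eqref{eq:sum}, every component of $V$ has codimension $\ge n+2$.

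\smallskip
\emph{Step 3: for each $i$ there is a direct summand $\E_i$ of the vector bundle $\HH^i(T)$ such that $\HH^i(G)\cong\E_i$ on $B\smallsetminus V$.}
Choose ample effective divisors $D_1,D_2$ containing $V$ and with no common component. The open set $U=B\smallsetminus(D_1\cap D_2)$ is a union of two affine open sets and does not meet $V$. By Step 2 and Lemma \ref{lem:split}(b), $\HH^i(G)|_U$ is isomorphic to the image of an idempotent endomorphism of $\HH^i(T)|_U$. The complement of $U$ has codimension two, so this idempotent extends to $B$. Let $\E_i$ be its image. Both $\HH^i(G)$ and $\E_i$ are locally free on $B\smallsetminus V$, so the isomorphism between them extends from $U$ to $B\smallsetminus V$.

\smallskip
\emph{Step 4: if $V$ is empty, then \emph{(i)} holds.}
By Step 3 the cohomology sheaves of $\Phi(K)\cong G\otimes M^{-2}$ are direct summands of homogeneous bundles. Hence $\Phi(\Phi(K))$ has finite support, and so does $K$. By (H), $\I\otimes M^2$ is a homogeneous bundle. It has rank one, so it belongs to $\Pic^0B$.

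\smallskip
\emph{Step 5: if $V$ is not empty, then \emph{(iii)} holds.}
Let $R$ be the local ring of $B$ at the generic point of a component of $V$. It is regular, of dimension $r\ge n+2$. By \S\ref{subs:not} the support of $\HH^0(G^\vee)$ is $V$. The spectral sequence
\[
\Ext_R^p(\HH^q(G)_R,R)\Longrightarrow\HH^{p-q}(G^\vee)_R
\]
therefore gives an index $i$ such that $\Ext^i_R(\HH^i(G)_R,R)\ne0$.

The sheaf $\HH^0(G)$ is a subsheaf of $\OO_B$ supported on $V$, so it is zero. For $q\ge2$ we have $H^q(\I\otimes M_a)\cong H^{q-1}(Z,M_a)$, so $\HH^q(G)=0$ for $q>n+1$. Thus
\begin{equation}\label{eq:range}
1\le i\le n+1\le r-1.
\end{equation}
Since $\E_i$ is locally free and $V$ has codimension $\ge2$, the isomorphism of Step 3 extends to a morphism $\HH^i(G)\to\E_i$ on $B$. Over $R$, its kernel and its cokernel $Q$ have finite length. For a module of finite length, $\Ext^p_R(\,\cdot\,,R)$ vanishes unless $p=r$. Using \eqref{eq:range} we obtain
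\[
0\ne\Ext^i_R(\HH^i(G)_R,R)\cong\Ext_R^{i+1}(Q,R).
\]
Hence $Q\ne0$ and $i+1=r$. By \eqref{eq:range} this forces $i=n+1$ and $r=n+2$, so $\dim(Z+V)=g-2$ by \eqref{eq:sum}.

Moreover $Q\ne0$ implies $\E_{n+1}\ne0$. Therefore $\HH^{n+1}(T)\ne0$, and so $\HH^{n+1}(K)\ne0$. By base change there is a point $w$ such that $H^n(Z,N_w)\cong H^{n+1}(\I\otimes N_w)$ is nonzero.
\end{proof}

\subsection{Proof of the Theorem}
We use the isogeny $\pi:A\to B$ and the group $H$ of \S\ref{subs:desc}. If $Z\subset B$ is $H$-invariant, then $Z+V+h\subset\Theta$ for all $h\in H$. By \eqref{eq:base} this says that
\begin{equation}\label{eq:incl}
\pi^{-1}(Z+V)\subset\Bs|L|.
\end{equation}
In particular $Z+V$ contains no divisor.

\smallskip
(1) Take $c<2/m$, or $c=2/m$ in the generically finite case. Suppose that $\J=\J(\fa^c)$ is nontrivial, and let $Z$ be the subscheme defined by $\J_B$. By \S\ref{subs:van}(a),(b) and \eqref{eq:loci}, the set $\Sigma$ is empty. Then $Z+V$ contains a divisor by Lemma \ref{lem:empty}, a contradiction.

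\smallskip
(2) By (1) the ideal $\J=\J(\fa^{2/m})$ is radical. Suppose that its zero locus is infinite. Let $Z\subset B$ be the reduced union of the positive-dimensional components of the zero locus of $\J_B$, and let $\I$ be its ideal. The quotient $\I/\J_B$ has finite length, so
\[
V^{>0}(\I\otimes M^2)\subset V^{>0}(\J_B\otimes M^2).
\]
The latter set is finite by \S\ref{subs:van}(c) and \eqref{eq:loci}. Thus Lemma \ref{lem:finite} applies to $Z$, and case (ii) is excluded since $Z$ is $H$-invariant.

In case (i) the divisor $E=\pi^*Z\equiv2L$ is reduced, and $\fa$ vanishes to order $\ge m/2$ along each of its components. The divisor of a nonzero section of $\fa\otimes L^m$ then contains $\frac m2E$ and is numerically equivalent to it, so it equals $\frac m2E$. Hence $\fa=\OO_A(-\frac m2E)$, which is the exception in the statement.

It remains to exclude case (iii). In that case $g\ge3$, and $\Bs|L|$ has dimension $g-2$ by \eqref{eq:incl}. We now repeat the construction with $\fb_L$ in place of $\fa$. The zero locus of $\J(\fb_L^2)$ is contained in $\Bs|L|$, and it contains every component of codimension two. So the resulting subscheme $Z'\subset B$ has dimension $g-2$, and it falls in case (iii) of Lemma \ref{lem:finite}. Pulling back to the reduced scheme $Y_0=\pi^{-1}(Z')\subset\Bs|L|$, we find $\beta\in\Pic^0A$ such that
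\[
H^{g-2}(Y_0,L^2\otimes\beta)\ne0.
\]
Let $Y\supset Y_0$ be the intersection of two members of $|L|$ with no common component. Its dualizing sheaf is $L^2|_Y$. By Serre duality on $Y$ we have $\Hom(\OO_{Y_0},\beta^{-1}|_Y)\ne0$. In other words, $\beta^{-1}|_Y$ has a nonzero section annihilated by the ideal of $Y_0$.

Since $g\ge3$, the Koszul resolution
\[
0\to L^{-2}\to (L^{-1})^{\oplus2}\to\I_Y\to0
\]
gives $H^1(\I_Y\otimes\beta^{-1})=0$, so this section extends to $A$. Therefore $\beta$ is trivial and the section is a nonzero constant, which means that $Y_0=Y$. So all sections of $L$ vanish on $Y$. The same resolution gives $h^0(\I_Y\otimes L)=2$, contradicting $h^0(L)\ge3$. \qed

\subsection{Proof of the Corollary}
As $|L|$ has no fixed divisor, $\lct(\fb_L)\ge2$ by the Theorem. Blowing up a component of codimension two of $\Bs|L|$ shows that it is contained in $S$. If $d=2$, the base locus is the intersection of two ample divisors with no common component, and (1) follows.

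Let $d\ge3$. Then $S$ is finite by part (2) of the Theorem. Let $x$ be an isolated base point, and let $e$ be the Samuel multiplicity of $\fb_L$ at $x$. The $d^2$ points of $x+K(L)$ are isolated in the intersection of $g$ general members of $|L|$, each with multiplicity at least $e$. Moving these members by small general translations, we see that $d^2e\le (L^g)=g!\,d$. By \cite{dfem} we have $\lct_x(\fb_L)^g\cdot e\ge g^g$. Since $g^g/g!\ge2^{g-1}$,
\[
\lct_x(\fb_L)^g\ \ge\ \frac{g^g}{g!}\,d\ \ge\ 3\cdot2^{g-1}\ >\ 2^g.
\]
So $x\notin S$. It follows that $S$ contains no component of $\Bs|L|$. In particular there is no component of codimension two.

Let $(R,\mathfrak m)$ be the local ring at the generic point of a component of codimension three. Suppose that the image of $\fb_L$ in $\mathfrak m/\mathfrak m^2$ has dimension $\le1$. Then $\fb_LR\subset(z_1)+\mathfrak m^2$ for some regular system of parameters $z_1,z_2,z_3$. The monomial valuation with weights $(2,1,1)$ shows that the threshold is at most $4/2$ along the component, which is impossible. So $\fb_LR$ contains two members $z_1,z_2$ of a regular system of parameters, and $\fb_LR=(z_1,z_2,z_3^k)$.

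The assertions about $\fa_{\Theta,H}$ follow from \eqref{eq:base}, because $\pi$ is \'etale and $A$ is simple if $B$ is. \qed

\subsection{Proof of the Proposition}
Let $C$ be a hyperelliptic curve of even genus $g>c$ whose Jacobian $B$ is simple. Such curves exist in every genus, see for instance \cite{zar}. Let $\eta$ be the class of the $g^1_2$, and let $p_1,\dots,p_c$ be distinct Weierstrass points. The classes
\[
h_P=\sum_{i\in P}p_i-\frac{|P|}{2}\,\eta,\qquad P\subset\{1,\dots,c\},\quad |P|\text{ even},
\]
form a subgroup $H\subset B$ of order $2^{c-1}$. We identify $(B,\Theta)$ with $(\Pic^{g-1}C,W_{g-1})$. By \S\ref{subs:desc} it is enough to study $\fa_{\Theta,H}$. Its zeros are the classes $\xi$ such that $\xi+h$ is effective for all $h\in H$.

We first bound the dimension of this locus. Write such a class as $\xi=r\eta+D$, with $r\ge0$ and $D$ an effective divisor containing no member of $|\eta|$. Let $a$ be the number of points $p_i$ in the support of $D$. We claim that $2r+a\ge c-1$.

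If not, there is a set $P$ of $2r+2$ indices $i$ with $p_i\notin D$. The divisor $D'=D+\sum_{i\in P}p_i$ has degree $g+1$ and contains no member of $|\eta|$. Every canonical divisor is a sum of $g-1$ members of $|\eta|$, so $D'$ is nonspecial and $h^0(D')=2$. But $D'-\eta\sim\xi+h_P$ is effective. Hence $|D'|$ is the pencil $|\eta|$ plus a fixed part, and $D'$ contains a member of $|\eta|$. This contradiction proves the claim. Thus $\xi$ lies in one of finitely many translates of loci $W_{g-1-2r-a}$, all of dimension $\le g-c$.

Now consider the curve formed by the classes $\xi=\frac{g-2}2\,\eta+x$, for $x\in C$. For each $h_P\in H$ we have
\[
h^0(\xi+h_P)\ \ge\ \frac{g-|P|}2\ \ge\ \frac{g-c}{2}.
\]
By Riemann's singularity theorem, $\fa_{\Theta,H}$ vanishes to order $\ge(g-c)/2$ at $\xi$. Blowing up this point gives
\[
\lct_\xi(\fa_{\Theta,H})\le\frac{2g}{g-c},
\]
which is less than $2+\epsilon$ for large $g$. \qed

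\end{document}
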